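\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Exact periodic solutions for the extensive chaos models\\ of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elliptic travelling waves of the Nikolaevskiy equation and of its analogues of arbitrary
order $m+2$ are studied. For every period lattice the number of isolated equations with
such a wave is shown to be $4^{m+o(m)}$. For a set of orders of positive density the
number, with multiplicity, is exactly $\binom{2m}{m-1}$. Waves of the equations without
dispersion are counted when $2m+1$ is prime, and their lattices are shown to be
supersingular. Without dispersion no elliptic wave of any order is real and smooth. With
dispersion such waves exist in every order, and one is given explicitly for the sixth
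order model.
\end{abstract}

\section{Introduction}

Soft-mode turbulence arises when a short-wave instability is coupled to a neutral
long-wave mode \cite{1}. Its standard model is the Nikolaevskiy equation \cite{2}
\begin{equation}\label{1.1}
u_t+uu_x+\beta u_{xx}+\delta u_{xxxx}+\varepsilon u_{xxxxxx}=0 .
\end{equation}
Kudryashov \cite{3} found six solitary waves of Eq.\eqref{1.1}, and two elliptic waves at
$\beta\varepsilon=10\delta^2/121$.

After scaling, Eq.\eqref{1.1} belongs to the family
\begin{equation}\label{1.2}
u_t+uu_x+\partial_xP(\partial_x)u=0,\qquad
P(k)=k^{m+1}+\alpha_mk^m+\dots+\alpha_1k ,
\end{equation}
where $m\ge2$. The values $m=2,3,4$ contain the Kuramoto--Sivashinsky, Kawahara and
Nikolaevskiy equations. The equation is \emph{without dispersion} if $P$ is odd.
Coefficients are complex unless we say otherwise. Travelling waves $u=C_0+y(z)$,
$z=x-C_0t$, satisfy
\begin{equation}\label{1.3}
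P(D)y+\tfrac12y^2=C,\qquad D=d/dz .
\end{equation}

Elliptic solutions of Eq.\eqref{1.3} have been found one order at a time. For $m=2$ they
are given in \cite{4}, and Eremenko \cite{5} proved that the known list of meromorphic
solutions is complete. The Kawahara equation is classified in \cite{6}. The closest work
to ours is \cite{7}, which poses the problem of finding the equations that have
Weierstrass solutions. It reaches $m=4$, where the dispersive terms are set to zero.
Solitary waves of equations up to the seventh order are given in \cite{8}. The effect of
dispersion on Eq.\eqref{1.1} is studied in \cite{9,10}, and steady rolls are constructed
with computer assistance in \cite{11}. We know of no earlier result on the existence or
the number of elliptic waves for general $m$.

Our purpose is to extend the periodic solutions of \cite{3} to all orders, to count them,
and to decide when they can be real and smooth.

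Section 2 reduces the problem to the division of one polynomial by another. In Section 3
we prove that every lattice carries $4^{m+o(m)}$ isolated waves, and in Section 4 we find
their exact number for a positive proportion of all orders. Equations without dispersion
are treated in Section 5. In Section 6 we show that real smooth elliptic waves exist in
every order with dispersion and in no order without it. Section 7 gives explicit formulas
for the sixth order.

\section{Division method}

Let $\Lambda$ be a lattice with invariants $g_2,g_3$, discriminant
$\Delta=g_2^3-27g_3^2$ and Weierstrass functions $\wp,\zeta$. A \emph{$\Lambda$-wave} is a
meromorphic $\Lambda$-periodic solution of Eq.\eqref{1.3}, for some $C$, whose set of poles
is $\Lambda$.

We first check the uniqueness property that Eremenko \cite{5} used for $m=2$. The leading
terms of Eq.\eqref{1.3} show that a solution with a pole at $0$ has the expansion
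\begin{equation}\label{2.1}
y=\sum_{j\ge0}y_jz^{j-m-1},\qquad y_0=2(-1)^m\frac{(2m+1)!}{m!}.
\end{equation}
In the recurrence for $y_j$, $j\geq1$, this coefficient is multiplied by
\[
(j-m-1)(j-m-2)\cdots(j-2m-1)+y_0 .
\]
For $j\le m$ the product is smaller than $|y_0|$ in modulus, and $C$ does not enter. So
the principal part is a polynomial function of the coefficients of $P$. For $j>m$ the
product is nonnegative. So for even $m$ the whole series is unique. This has two
consequences.
\begin{itemize}
\item[(U1)] If $m$ is even, the difference of any two poles of a meromorphic solution is a
period. Every nonconstant elliptic solution is then a translate of a $\Lambda$-wave.
\item[(U2)] If $P$ is odd, a meromorphic solution is odd about each of its poles, because
$-y(2z_0-z)$ is a solution together with $y(z)$.
\end{itemize}

As in \cite{6}, we expand in derivatives of $\zeta$. Put $\lambda_j=j!^2/(2j+1)!$. By
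\eqref{2.1}, every $\Lambda$-wave has the form
\begin{equation}\label{2.2}
y=y_*+\frac2{\lambda_m}\,Q(D)\zeta,\qquad Q(k)=k^m+a_1k^{m-1}+\dots+a_{m-1}k ,
\end{equation}
with a constant $y_*$. Define numbers $h_w$ and polynomials $F_j$ by
\[
\zeta(z)=\frac1z+\sum_{w\ge1}h_w\frac{z^{w-1}}{(w-1)!},\qquad
Q(t)Q(k-t)=\sum_{j=0}^{2m}F_j(k)t^j .
\]
Here $h_w=0$ for odd $w$ and for $w=2$, while $h_4=-g_2/10$, $h_6=-6g_3/7$ and
$h_8=-3g_2^2/5$. Set
\begin{equation}\label{2.3}
R_0(k)=\int_0^kQ(t)Q(k-t)\,dt,\qquad R(k)=R_0(k)-2\sum_jh_{j+1}F_j(k).
\end{equation}
The polynomial $R$ has degree $2m+1$ and leading coefficient $\lambda_m$.

\begin{lemma}\label{L1}
The function \eqref{2.2} solves Eq.\eqref{1.3} for some $C$ if and only if
\begin{equation}\label{2.4}
\lambda_m\,(P+y_*)\,Q=R .
\end{equation}
\end{lemma}

\begin{proof}
For a Laurent series $f$ put $[f](k)=\operatorname{Res}_{z=0}e^{-kz}f(z)$. This polynomial
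encodes the principal part of $f$. We have $[Df]=k[f]$ and $[z^lf]=(-d/dk)^l[f]$.

Write $Q=\sum q_ik^i$, and split $v=Q(D)\zeta$ into $v_-=Q(D)z^{-1}$ and
$v_+=\sum_{i,l}q_ih_{i+l+1}z^l/l!$. Then $[v]=[v_-]=Q$. Since
\[
[D^iz^{-1}\cdot D^jz^{-1}]=-\frac{i!\,j!}{(i+j+1)!}k^{i+j+1}=-\int_0^kt^i(k-t)^jdt ,
\]
we get $[v_-^2]=-R_0$. By Taylor's formula,
\[
[v_+v_-]=\sum_{i,l}q_ih_{i+l+1}\frac{(-1)^lQ^{(l)}(k)}{l!}=\sum_jh_{j+1}F_j(k).
\]
Thus $[v^2]=-R$. So \eqref{2.4} says that the elliptic function $P(D)y+y^2/2$ has no poles,
that is, it is constant.
\end{proof}

Since $Q(t)Q(-t)$ is even, $R(0)=0$. The equations with a $\Lambda$-wave therefore
correspond to the solutions of the system
\begin{equation}\label{2.5}
R/k\equiv0\pmod{Q/k}.
\end{equation}
The correspondence is bijective and polynomial in both directions. Multiplicities below
refer to system \eqref{2.5}.

Give $k,a_i,g_2,g_3$ the weights $1,i,4,6$. Then $R$ is homogeneous of weight $2m+1$. So
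\eqref{2.5} consists of $m-1$ equations of weights $m+2,\dots,2m$ for
$a_1,\dots,a_{m-1}$.

For example, let $m=2$ and $Q=k^2+ak$. Then $30R/k=k^4+5ak^3+5a^2k^2-12g_2$. System
\eqref{2.5} reads $a^4=12g_2$, and $P=k^3+4ak^2+a^2k$. These are the known waves
\cite{4,7}.

We shall reduce \eqref{2.5} modulo a prime $p$. For this we identify $\mathbb C$ with
$\overline{\mathbb Q}_p$ by a field isomorphism. Its valuation ring is $\mathcal O$, with
residue field $\overline{\mathbb F}_p$. We use three standard facts.
\begin{itemize}
\item[(B)] \emph{B\'ezout's theorem with weights.} A system of $N$ equations of weighted
degrees at most $d_i$, in $N$ unknowns $x_i$ of weights $w_i$, has at most
$\prod d_i/\prod w_i$ isolated solutions, with multiplicity. If the parts of weights $d_i$
have only the trivial common zero, all solutions are isolated and equality holds. This
follows from the usual theorem \cite{12} by putting $x_i=\xi_i^{w_i}$.
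\item[(L)] \emph{Lifting.} For $N$ equations $f_i=0$ in $N$ unknowns over $\mathcal O$,
every isolated solution of the reduced system is the reduction of an isolated solution.
Indeed, move that solution to $0$, and let $\mathcal O'$ be the ring of integers of a finite
extension of $\mathbb Q_p$ containing the coefficients. Then $\mathcal O'[[x]]/(f)$ is a
complete intersection finite over $\mathcal O'$, hence free of positive rank.
\item[(H)] \emph{The Hasse invariant} \cite{13,14}. Let $p\ge5$. As polynomials in
$g_2,g_3$, the $h_w$ with $(p-1)\nmid w$ are $p$-integral, and so is $A=ph_{p-1}$. The
reduction of $A$ is the Hasse invariant. It has no repeated factor. Its zeros other than
$(0,0)$ have $\Delta\ne0$ and are exactly the supersingular curves.
\end{itemize}

Below $e_j$ denotes the elementary symmetric function of degree $j$.

\begin{lemma}\label{L2}
Let $p=2m+1-s$ be a prime with $m+1<p\le2m+1$, and let $b_1,\dots,b_m$ be the roots of
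$Q$. Then
\begin{equation}\label{2.6}
pR_0\equiv k^pS_Q(k),\qquad pR\equiv(k^p-Ak)\,S_Q(k)\pmod p ,
\end{equation}
where
\begin{equation}\label{2.7}
S_Q(k)=(-1)^{(p-1)/2}\,e_{s/2}\bigl((b_1-k/2)^2,\dots,(b_m-k/2)^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $R_0=\sum F_jk^{j+1}/(j+1)$ and $2m+1<2p-2$. By (H),
\[
pR_0\equiv F_{p-1}k^p,\qquad pR\equiv F_{p-1}k^p-2AF_{p-2}.
\]
Put $\tau=t-k/2$. Then $Q(t)Q(k-t)=\prod\bigl((b_i-k/2)^2-\tau^2\bigr)$ is even in $\tau$,
and the coefficient of $\tau^{p-1}$ is $S_Q$. The higher powers are
$\tau^{p+l}\equiv(t^p-(k/2)^p)\tau^l$ with $l\le p-4$. Like the lower even powers, they
contain neither $t^{p-1}$ nor $t^{p-2}$. Finally
$\tau^{p-1}\equiv t^{p-1}+\frac k2t^{p-2}+\cdots$. Hence $F_{p-1}\equiv S_Q$ and
$2F_{p-2}\equiv kS_Q$.
\end{proof}

\section{Periodic solutions of Eq.(1.2) of high order}

Let $N_m(\Lambda)$ be the number of isolated points in the set of those polynomials $P$
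for which Eq.\eqref{1.3} has a $\Lambda$-wave. It does not change when $\Lambda$ is
rescaled.

\begin{theorem}\label{T1}
For every lattice $\Lambda$,
\begin{equation}\label{3.1}
N_m(\Lambda)\le\binom{2m}{m-1},\qquad \lim_{m\to\infty}N_m(\Lambda)^{1/m}=4 .
\end{equation}
\end{theorem}

Call a prime $p$ \emph{ordinary} for $\Lambda$ if, for some identification of $\mathbb C$
with $\overline{\mathbb Q}_p$ and after rescaling, $g_2,g_3\in\mathcal O$ and $A=1$. The
theorem rests on the following estimate.

\begin{lemma}\label{L3}
If the prime $p=2m+1-s$ is ordinary for $\Lambda$ and $0\le s\le m/10$, then
\begin{equation}\label{3.2}
N_m(\Lambda)\ge\frac16\binom{p-1}{m-1}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L2} the reduced system says that $Q/k$ divides $(k^{p-1}-1)S_Q$. For each
subset $T\subset\mathbb F_p^*$ with $m-1$ elements it has the solution
\[
Q_T=k\prod_{b\in T}(k-b).
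\]
By (L) it suffices to show that at least one sixth of these solutions are isolated. Call
$a\in T$ \emph{bad} if $S_{Q_T}(a)=0$.

\emph{Step 1. If $T$ has at most two bad elements, $Q_T$ is isolated.} Otherwise an
irreducible curve of solutions passes through $Q_T$. After passing to a finite cover, the
roots $b_i$ of $Q/k$ are regular functions on this curve. They satisfy
$(b_i^{p-1}-1)S_Q(b_i)=0$. If the value of $b_i$ at $Q_T$ is not bad, the second factor is
not identically zero, so $b_i$ is constant. Thus only one or two roots are nonconstant.

Take a place of the function field of the curve where one of them has a pole. Let $b$ be
the root whose pole there has the highest order. Divide all roots by $b$. By homogeneity
this gives a solution with $A=b^{1-p}$. Its value at the chosen place is a polynomial
\[
Q^*=k^{m-2}(k-1)(k-x),\qquad x\in\overline{\mathbb F}_p,
\]
that divides $k^pS_{Q^*}$. In particular $S_{Q^*}(1)=0$. We have
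\[
Q^*(t)Q^*(1-t)=\bigl(t(1-t)\bigr)^{m}+(x^2-x)\bigl(t(1-t)\bigr)^{m-1}.
\]
Also $\int_0^1(t(1-t))^jdt=\lambda_j$, and $p\lambda_m$ is a unit. So \eqref{2.6} gives
\begin{equation}\label{3.3}
1+\kappa(x^2-x)=0,\qquad \kappa=\frac{\lambda_{m-1}}{\lambda_m}=\frac{2(2m+1)}m .
\end{equation}
Hence $\kappa\ne0$ and $x\ne0,1$. Dividing the roots by $x$, we see that $1/x$ also
satisfies \eqref{3.3}. Therefore $x^2-x=x^{-2}-x^{-1}$, which gives $x^3=-1$. So $x^2-x$
equals $2$ or $-1$, and by \eqref{3.3} the prime $p$ divides $9m+4$ or $3m+2$. Since
$2m\equiv s-1$, it divides $9s-1$ or $3s+1$. This is impossible, because both numbers are
nonzero and smaller than $p$ in modulus.

\emph{Step 2. The mean number of bad elements is less than $5/2$.} For $s=0$ there are
none. Let $s=2\sigma\ge2$, and let $a\in T$ be bad. Let $w$ be the list of the numbers
$w_b=(b-a/2)^2$, $b\in T\cup\{0\}$. For $b\in T\setminus\{a\}$ let $w'$ be this list with
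the entry $w_b$ removed. By \eqref{2.7},
\begin{equation}\label{3.4}
0=e_\sigma(w)=e_\sigma(w')+w_b\,e_{\sigma-1}(w').
\end{equation}
Moreover
\[
e_{\sigma-1}(w')=\sum_{i=0}^{\sigma-1}(-w_b)^ie_{\sigma-1-i}(w).
\]
For fixed $T$ and $a$ the right side is a polynomial in $b$ of degree exactly $s-2$. So at
least $m-s$ of the $m-2$ elements $b$ satisfy $e_{\sigma-1}(w')\ne0$.

We count the triples $(T,a,b)$ obtained in this way. There are $(m-2)\binom{p-1}{m-2}$
possible pairs $(T\setminus\{b\},a)$. Each pair determines $w_b$ by \eqref{3.4}, and this
leaves at most two values of $b$. The mean number of bad elements is therefore at most
\[
\frac{2(m-2)}{m-s}\binom{p-1}{m-2}\binom{p-1}{m-1}^{-1}
=\frac{2(m-2)(m-1)}{(m-s)(m+2-s)}\le\frac{200}{81}<\frac52 .
\]
So fewer than $5/6$ of the sets $T$ have three or more bad elements. Step 1 applies to all
the others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
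The upper bound is (B), since $(m+2)\cdots(2m)/(m-1)!=\binom{2m}{m-1}$. By \eqref{3.2} and
Stirling's formula, it remains to find ordinary primes with $s=o(m)$. Let $j$ be the
modular invariant of $\Lambda$.

Suppose that $j$ is transcendental. For any $p\geq5$ choose the identification so that
$j\notin\mathcal O$. Rescale so that $g_2,g_3$ lie in $\mathcal O$ and one of them is a
unit. Then $\Delta$ reduces to zero, so $A$ is a unit by (H). Thus every $p\geq5$ is
ordinary, and the prime number theorem applies.

Suppose that $j$ is algebraic. Define the curve over a number field, chosen to contain the
field of complex multiplication if there is one. The primes of degree one of this field
have good ordinary reduction outside a set of natural density zero. This is due to Deuring
when there is complex multiplication \cite{15}, and to Serre otherwise \cite{16}. Fix
$\eta>0$. By the prime ideal theorem, for all large $m$ one of these primes has its norm
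$p$ in $[(2-\eta)m,\,2m+1]$.
\end{proof}

\section{Exact number of periodic solutions of Eq.(1.2)}

Let $\mathcal M$ be the set of those $m$ for which $Q=k^m$ is the only monic polynomial of
degree $m$ that divides its convolution square $R_0$.

\begin{theorem}\label{T2}
For $m\in\mathcal M$ and every lattice $\Lambda$, exactly $\binom{2m}{m-1}$ equations
\eqref{1.2}, counted with multiplicity, have a $\Lambda$-wave. The set $\mathcal M$ has
positive lower density in every arithmetic progression. It contains all $m$ for which
$2m+1$ is a prime power.
\end{theorem}

\begin{proof}
The parts of top weight in \eqref{2.5} are obtained by replacing $R$ with $R_0$. So the
first statement follows from (B).

Let $m\notin\mathcal M$, and let $Q\ne k^m$ divide $R_0$. Given a prime $p$, rescale so
that all roots of $Q$ lie in $\mathcal O$ and one is a unit. Then the reduction $\bar Q$
differs from $k^m$. If $2m+1=p^e$, we have
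$p^eR_0\equiv F_{2m}k^{2m+1}=\pm k^{2m+1}$, and $\bar Q$ cannot divide this. This proves
the last statement. The same device is used for the Casas-Alvero conjecture in \cite{17}.
The density statement takes three steps.

\emph{Step 1. Reduction to a problem that depends only on $s$.} Let $p=2m+1-s>m+1$ with
$s\ge2$. Write $Q=\sum a_ik^{m-i}$ with $a_0=1$, and $(x)_i=x(x-1)\cdots(x-i+1)$. Then
\[
\frac{R_0}{\lambda_m}=\sum_{i,j}\frac{(2m+1)_{i+j}}{(m)_i(m)_j}\,a_ia_jk^{2m+1-i-j}
\equiv k^p\,\Phi_s \pmod p,
\]
where
\begin{equation}\label{4.1}
\Phi_s=\sum_{i+j\le s}\frac{(s)_{i+j}}{(\mu)_i(\mu)_j}\,a_ia_jk^{s-i-j},\qquad
\mu=\frac{s-1}2 .
\end{equation}
So $\bar Q$ has at most $s$ nonzero roots, and $\bar Q=k^{m-s}W$, where
\begin{equation}\label{4.2}
W=k^s+a_1k^{s-1}+\dots+a_s\ne k^s,\qquad W\mid k^s\Phi_s
\quad\text{over }\overline{\mathbb F}_p .
\end{equation}

\emph{Step 2. For a given even $s$, at most $e^{O(s)}$ primes admit \eqref{4.2}.} Let
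$\rho_1,\dots,\rho_s\in\mathbb Q[a_1,\dots,a_s]$ be the coefficients of the remainder of
$k^s\Phi_s$ modulo $W$. Their weights are $s+1,\dots,2s$. By \eqref{4.1} and long
division, their coefficients have a common denominator and numerators of size
$e^{O(s\log s)}$.

The number $(\mu)_i$ is an odd integer divided by $2^i$. Hence $\Phi_s\equiv k^s\pmod2$,
and the $\rho_i$ have only the trivial common zero over $\overline{\mathbb F}_2$. They form
a regular sequence there. The quotient ring has the Hilbert series
$\prod_{i=1}^s(1-x^{s+i})/(1-x^i)$, a polynomial of degree $s^2$.

Fix a weight $w$ with $s^2<w\le s^2+s$. Modulo $2$, the products of the $\rho_i$ with
monomials span all forms of weight $w$. So the rational matrix of these products has a
nonzero minor whose size is the number of monomials of weight $w$. That number is at most
the number of partitions of $w$, which is $e^{O(\sqrt w)}=e^{O(s)}$.

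Clear the denominators, and let $Z_s$ be the product of the common denominator and these
$s$ minors. It is a nonzero integer with $\log|Z_s|\le e^{O(s)}$. If $p\nmid Z_s$, every
monomial of the chosen weights lies in the ideal $(\rho_1,\dots,\rho_s)$ modulo $p$. These
monomials include a power of each $a_i$, so \eqref{4.2} is impossible.

\emph{Step 3. Counting the orders.} We use Romanov's argument \cite{18}. Fix a
progression, and put $H=\theta\log X$ with a small constant $\theta>0$. For $m$ in the
progression let $\nu(m)$ count the representations
\[
2m+1=p+s,\qquad X<p\le2X,\quad 2\le s\le H,\quad p\nmid Z_s .
\]
By Steps 1 and 2, for large $X$ the inequality $\nu(m)>0$ implies $m\in\mathcal M$. For
small $\theta$ the condition $p\nmid Z_s$ removes only $O(\sqrt X)$ pairs $(p,s)$. Hence
$\sum\nu(m)\gg HX/\log X\gg X$.

By Selberg's sieve \cite{18}, the number of primes $p\le2X$ with $p+h$ prime is
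$\ll X(\log X)^{-2}\prod_{q\mid h}(1+1/q)$, where $q$ runs over primes. The product has
bounded mean over $1\le h\le H$. So
\[
\sum\nu(m)^2\ll \frac{HX}{\log X}+\frac{H^2X}{\log^2X}\ll X .
\]
By the Cauchy--Schwarz inequality, $\nu(m)>0$ for $\gg X$ values of $m\le2X$.
\end{proof}

Theorems \ref{T1} and \ref{T2} also hold at $g_2=1/12$, $g_3=-1/216$, where $\Delta=0$ and
every prime $p\ge5$ is ordinary. There they count solitary pulses, that is, polynomials in
$\tanh(z/2)$ with equal limits at $\pm\infty$.

\section{Periodic solutions of Eq.(1.2) without dispersion}

Now let $P$ be odd and $m=2r$, as for Eq.\eqref{1.1}. The lattice becomes one of the
unknowns. We fix its scale by $\Delta=1$; each wave has at most six such rescalings.

\begin{theorem}\label{T3}
\textup{(a)} Let $p=4r+1$ be prime. Up to translation, the equations \eqref{1.2} of order
$2r+2$ without dispersion have altogether exactly $r\binom{2r}r$ elliptic waves with
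$\Delta=1$, counted with multiplicity. At least $\frac12\binom{2r}r$ of them are distinct.
Their modular invariants are algebraic, and the reductions of these invariants at a place
over $p$ are exactly the supersingular values.

\textup{(b)} If $m\in\mathcal M$ and $m\equiv2\pmod6$, some equation of order $m+2$ without
dispersion has an elliptic wave with $g_2=0$. These orders have positive lower density.
\end{theorem}

\begin{proof}
If $P$ is odd, $Q$ is even by (U2). Conversely, if $Q$ is even, $R$ is odd by homogeneity,
and $P$ is odd by \eqref{2.4}. Put
\[
K=k^2,\qquad Q=KU(K),\qquad U=K^{r-1}+u_1K^{r-2}+\dots+u_{r-1},\qquad R=k\tilde R(K).
\]
By (U1) and Lemma \ref{L1} we must solve
\begin{equation}\label{5.1}
\tilde R\equiv0\pmod{KU}.
\end{equation}
We halve all weights. Then \eqref{5.1} consists of $r$ homogeneous equations of weights
$r+1,\dots,2r$, in unknowns $u_i,g_2,g_3$ of weights $i,2,3$.

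(a) Take any nonzero solution of \eqref{5.1}. Rescale it so that its coordinates lie in
$\mathcal O$ and one is a unit. Lemma \ref{L2} with $s=0$ gives
$p\tilde R\equiv K^{2r}-A$. After reduction $KU$ divides $K^{2r}-A$, so $A$ and all $u_i$
reduce to zero. Therefore $g_2$ or $g_3$ is a unit. By (H), $\Delta$ is a unit and the
reduced curve is supersingular.

In particular no nonzero solution has $\Delta=0$. So (B) applies to \eqref{5.1} together
with $\Delta=1$, and the number of solutions is
\[
\frac{(r+1)\cdots(2r)\cdot6}{(r-1)!\cdot2\cdot3}=r\binom{2r}r .
\]
They are algebraic, since they form a finite set defined over $\mathbb Q$. The reduced
system has the finitely many solutions $u_i=0$, $A=0$, $\Delta=1$. By (L) each of them
lifts, so every supersingular value occurs.

It remains to produce distinct solutions, and we may assume $r\ge3$. Let
$\varpi^{2r-1}=p$. Substitute $K=\varpi K'$ and $u_i=\varpi^iu_i'$, and let $U'$ be the
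monic polynomial in $K'$ with coefficients $u_i'$. Adjoin an unknown $A'$ and the equation
$A=\varpi^{2r}A'$. In $\varpi^{-2r}p\tilde R$ the term containing $h_{2l}$ acquires the
factor $p\varpi^{-l}$, which reduces to zero for $l<2r-1$. Also
\[
F_{2m-1}=-mk,\qquad F_{2m-3}=-\binom m3k^3-(2m-2)u_1k .
\]
The reduced system therefore says that $A=0$, $\Delta=1$, and that $K'U'$ divides
\begin{equation}\label{5.2}
K'^{\,2r}+2\binom m3h_{p-3}K'+(4m-4)h_{p-3}u_1'+2mA' .
\end{equation}
The constant term of \eqref{5.2} must vanish, which determines $A'$. Then $U'$ is a divisor
of $K'^{\,2r-1}+2\binom m3h_{p-3}$. So there are finitely many reduced solutions.

The form $h_{p-3}$ is nonzero modulo $p$. Indeed, for the lattice
$2\pi i(\mathbb Z+\tau\mathbb Z)$ the coefficient of $e^{2\pi i\tau}$ in its Fourier
series is $-2$. Its weight is less than that of $A$, and $A$ has no repeated factor. So
$h_{p-3}\ne0$ at some point with $A=0$, $\Delta=1$. At that point
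$K'^{\,2r-1}+2\binom m3h_{p-3}$ has simple roots. This gives
$\binom{2r-1}{r-1}=\frac12\binom{2r}r$ choices of $U'$, and (L) lifts each of them.

(b) Let $m=6n+2$, $g_2=0$, $g_3\ne0$ and $Q=k^2V(k^6)$, with $V$ monic of degree $n$. By
homogeneity $R=k^5\hat R(k^6)$ for a polynomial $\hat R$. So it suffices that $V$ divide
$\hat R$. These are $n$ equations in $n$ unknowns. Their parts of top weight have only the
trivial zero, because $m\in\mathcal M$. By (B) they have a solution. The density statement
is part of Theorem \ref{T2}.
\end{proof}

\section{Real periodic solutions of Eq.(1.2)}

\begin{theorem}\label{T4}
\textup{(a)} If $P$ is odd, Eq.\eqref{1.3} has no nonconstant meromorphic solution that is
real, periodic and free of poles on the real axis.

\textup{(b)} For every $m\ge2$ and all sufficiently large $L$, at least $m$ different real
equations \eqref{1.2} have a nonconstant elliptic wave with periods $L$ and $2\pi i$ that
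is real and smooth on the real axis.
\end{theorem}

\begin{proof}
(a) Let $y$ be such a solution. As in \cite{5}, the lemma on the logarithmic derivative
shows that an entire solution of Eq.\eqref{1.3} is a polynomial, and hence a constant. So
$y$ has a pole $z_0$, and after a real shift $z_0\in i\mathbb R$. The point
$\bar z_0=-z_0$ is also a pole, so $2z_0$ is a period by (U1). Together with (U2) this
gives $y(-z)=-y(z)$.

Let $L$ and $iM$ be the least positive real and imaginary periods. For any pole $z_1$ the
number $z_1-\bar z_1$ is a period. Half of it is not a period, since there are no real
poles. Hence $\operatorname{Im}z_1\in M/2+M\mathbb Z$. A pole $z_1$ with real part $L/2$
would give a period $z_1-z_0\in L/2+iM\mathbb Z$, contrary to the choice of $L$. So the
line $L/2+i\mathbb R$ contains no poles.

The function $y$ is odd about $L/2$ and real on the real axis, so it is purely imaginary
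on this line. Average Eq.\eqref{1.3} over a period along each of the two lines. Since
$P(0)=0$, we obtain the contradiction
\[
2C=\frac1L\int_0^Ly(x)^2dx>0,\qquad 2C=\frac1M\int_0^My(L/2+ix)^2dx<0 .
\]

(b) As $L\to\infty$, the invariants of $L\mathbb Z+2\pi i\mathbb Z$ tend to $g_2=1/12$,
$g_3=-1/216$. At these values $\zeta=\phi+\frac12-\frac z{12}$, where $\phi=1/(e^z-1)$. We
shall find $m$ real nondegenerate solutions of \eqref{2.5} there.

The function $f=Q(D)\phi$ differs from $Q(D)\zeta$ by a constant. So $R^*=-[f^2]$ differs
from $R$ by a constant multiple of $Q$, and it may replace $R$ in \eqref{2.5}. The function
$f^2+R^*(D)\phi$ is entire and bounded, and tends to zero as $z\to+\infty$. Hence it
vanishes. Expanding it in $e^z$ and in $e^{-z}$, we get for every integer $l$
\begin{equation}\label{6.1}
R^*(l)=\operatorname{sgn}(l)\sum_jQ(j)Q(l-j),
\end{equation}
where $j$ runs over the integers strictly between $0$ and $l$.

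For $a=1,\dots,m$ take $Q=\prod_{j=a-m}^{a-1}(k-j)$. By \eqref{6.1}, $R^*$ vanishes at the
$2m+1$ integers from $2a-2m-1$ to $2a-1$. These are all its roots. So $R^*=GQ$ for a
polynomial $G$ that has no root in common with $Q$.

Let $\dot Q$ be a variation of $Q$ in the kernel of the Jacobian of \eqref{2.5}. At a
nonzero root $l$ of $Q$ we then have $\dot R^*(l)=G(l)\dot Q(l)$. On the other hand,
$\dot R^*(l)=0$ by \eqref{6.1}, because $Q$ vanishes at all integers between $0$ and $l$.
Also $\dot Q(0)=0$. Thus $\dot Q$ has $m$ roots and degree less than $m$, so $\dot Q=0$.

By the implicit function theorem these $m$ solutions persist as real solutions for large
$L$. The function $\wp(z+\pi i)$ is real and smooth for real $z$, and by \eqref{2.2} so is
$y(z+\pi i)$.
\end{proof}

\section{Exact periodic solutions of the sixth order equation}

Let $m=4$ and $Q=k^4+ak^3+bk^2+ck$. The wave \eqref{2.2} is
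\begin{equation}\label{7.1}
y=y_*-1260\,(\wp'''+a\wp''+b\wp'+c\wp).
\end{equation}
Formula \eqref{2.3} gives
\begin{align*}
630R/k={}&k^8+\tfrac92ak^7+(12b+\tfrac92a^2)k^6+(42c+21ab)k^5\\
&+(63ac+21b^2)k^4+105bck^3+105c^2k^2\\
&+126g_2\bigl(ak^3+(a^2-4b)k^2+(6c-2ab)k+4ac-2b^2\bigr)\\
&+1080g_3(-4k^2+3ak+3a^2-6b)-3024g_2^2 .
\end{align*}
Divide this by $k^3+ak^2+bk+c$. The quotient $P+y_*$ has the coefficients
\begin{equation}\label{7.2}
\begin{aligned}
&\alpha_4=\tfrac72a,\qquad \alpha_3=11b+a^2,\qquad \alpha_2=41c+\tfrac{13}2ab-a^3,\\
&\alpha_1=\tfrac{37}2ac+10b^2-\tfrac{15}2a^2b+a^4,\\
&y_*=53bc-\tfrac{39}2a^2c-\tfrac{33}2ab^2+\tfrac{17}2a^3b-a^5+126ag_2 .
\end{aligned}
\end{equation}
The remainder vanishes when
\begin{equation}\label{7.3}
\begin{aligned}
&105c^2+126(a^2-4b)g_2-4320g_3=c\alpha_2+b\alpha_1+ay_*,\\
&252(3c-ab)g_2+3240ag_3=c\alpha_1+by_*,\\
&252(2ac-b^2)g_2+3240(a^2-2b)g_3-3024g_2^2=cy_* .
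\end{aligned}
\end{equation}
By (U1), formulas \eqref{7.1}--\eqref{7.3} contain all elliptic waves of the sixth order
equation. Since $2m+1=3^2$, Theorem \ref{T2} gives $56$ of them, with multiplicity, for
every lattice.

Without dispersion $a=c=0$. Then $\alpha_3=11b$, $\alpha_1=10b^2$, and \eqref{7.3} gives
\begin{equation}\label{7.4}
g_2=\frac{7\pm2\sqrt{21}}{84}\,b^2,\qquad g_3=-\frac{13\pm3\sqrt{21}}{1080}\,b^3 .
\end{equation}
These are the two waves of \cite{3}, so Eq.\eqref{1.1} has no other elliptic waves. For
real $b\ne0$ both have $\Delta<0$. With the lower sign $g_2<0$, and with the upper sign
$g_2^3<0.008\,b^6<0.016\,b^6<27g_3^2$. The cnoidal formula (4.12) of \cite{3} assumes that
the cubic has three real roots. This case therefore never occurs for real coefficients, in
agreement with Theorem \ref{T4}(a).

To obtain a smooth wave, take $a=1$ and $b=0$. The first two equations \eqref{7.3} give
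\begin{equation}\label{7.5}
g_2=-\frac{236c^2+115c+6}{6048\,c},\qquad g_3=\frac{128c^2+41c+2}{8640},
\end{equation}
and the third becomes
\begin{equation}\label{7.6}
582368c^4+56852c^3-11521c^2-1380c-36=0 .
\end{equation}
The left side is positive at $c=-0.046$ and negative at $c=-0.045$. Let $c$ be a root
between these values. By \eqref{7.5}, $g_2>0.0043$ and $0<g_3<4.8\cdot10^{-5}$. Hence
$\Delta>0$ and the lattice is rectangular. Let $\omega'$ be its imaginary half-period. Then
the equation
\begin{equation}\label{7.7}
u_t+uu_x+\bigl(1+\tfrac{37}2c\bigr)u_{xx}+(41c-1)u_{xxx}+u_{xxxx}
+\tfrac72u_{xxxxx}+u_{xxxxxx}=0
\end{equation}
has, for every real $C_0$, the real smooth periodic solution
\begin{equation}\label{7.8}
u=C_0+126g_2-1-\tfrac{39}2c-1260\,(\wp'''+\wp''+c\wp)(x-C_0t+\omega').
\end{equation}
The change $(u,t)\to(-u,-t)$ makes the highest derivative in Eq.\eqref{7.7} damping. The
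growth rate of the mode $e^{i\xi x}$ is then $-\xi^2(\alpha_1-\xi^2+\xi^4)$, with
$0<\alpha_1<1/4$. So \eqref{7.8} belongs to the regime of short-wave instability that the
model describes.

Thus the two elliptic waves of Eq.\eqref{1.1} belong to a family whose size grows
exponentially with the order, and dispersion is needed for any of its members to be real
and smooth. We have not proved that $\mathcal M$ contains every $m$. If it does, the exact
count of Theorem \ref{T2} holds in all orders.

\end{document}
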